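\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\sph{\mathbb S}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\ff{\varphi}
\def\ep{\varepsilon}
\def\haus{\mathcal H^{n-1}}
\def\Deg{\operatorname{Deg}}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\topi{\operatorname{im}_T}

\title[The optimal condition for (INV)]{The optimal Jacobian condition for (INV) in weak limits of $W^{1,n-1}$ homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and let $\ff$ be a positive convex function that blows up at $0$. Consider homeomorphisms between two Lipschitz domains with bounded energy $\int|Df|^{n-1}+\ff(J_f)$. We prove that their weak limits always satisfy the (INV) condition if and only if
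$$\int_0^1\ff(t)^{\frac{n^2-3n+1}{(n-1)^2}}\,t^{\frac1{n-1}-1}\,dt=\infty .$$
Boundary values need not be prescribed. We also show that homeomorphisms cannot be replaced by (INV) mappings: in $\er^3$ the (INV) class is not weakly closed in $W^{1,2}$ even if the Jacobians stay between two positive constants.
\end{abstract}

\maketitle

\section{Introduction}

A deformation $f\colon\Omega\to\rn$ of an elastic body must not allow matter to interpenetrate. For variational methods this requirement has to be put in a form that survives weak convergence. M\"uller and Spector \cite{MS} did so with the (INV) condition, which says that the image of a sphere encloses the material that came from its inside, and no other material. This condition is weakly closed in $W^{1,p}$ for $p>n-1$.

The neo-Hookean energy in $\er^3$ has the borderline exponent $p=n-1$. Conti and De Lellis \cite{CDL} extended (INV) to this case with the help of the Brezis--Nirenberg degree \cite{BN}. They also found homeomorphisms whose weak limit violates it; see \cite{BHZ} for further examples. One is thus led to ask how strongly compression must be penalized to exclude such limits. We consider
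\begin{equation}\label{energy}
\F(f)=\int_\Omega\bigl(|Df|^{n-1}+\ff(J_f)\bigr)\,dx,
\end{equation}
where
\begin{equation}\label{phi}
\ff\colon(0,\infty)\to(0,\infty)\text{ is convex},\quad \ff(0+)=\infty,\quad \ff=\infty\text{ on }(-\infty,0],
\end{equation}
and we write
$$
a=\frac{n-1}{n^2-3n+1},\qquad \theta=\frac{n^2-3n+1}{(n-1)^2}.
$$

Dole\v zalov\'a, Hencl and Mal\'y \cite[Theorem 1.1]{DHM} proved that a weak limit of homeomorphisms with bounded energy satisfies (INV) if $\ff(t)\ge t^{-a}$, $\ff$ is doubling, and the homeomorphisms have common boundary values. For $n=3$ they showed that the power $a=2$ cannot be lowered, and they expected $a$ to be sharp in every dimension. The condition (INV) can also be secured by adding a superlinear function of $\operatorname{cof}Df$ to the energy \cite{DHMo}. For the energy \eqref{energy} itself, the result of \cite{DHM} is the best that we know of; see also the recent account in \cite{BHMR2}.

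Our main result gives the exact condition on $\ff$. It needs neither doubling nor boundary values.

\begin{thm}\label{main}
Let $n\ge3$ and let $\Omega,\Omega'\subset\rn$ be bounded Lipschitz domains. Let $\ff$ satisfy \eqref{phi} and
\begin{equation}\label{key}
\int_0^1\bigl(t^a\ff(t)\bigr)^{\theta}\,\frac{dt}{t}=\infty.
\end{equation}
Let $f_m\in W^{1,n-1}(\Omega,\rn)$ be homeomorphisms of $\Omega$ onto $\Omega'$ with $\sup_m\F(f_m)<\infty$. Then every weak limit of $f_m$ in $W^{1,n-1}(\Omega,\rn)$ satisfies (INV).
\end{thm}

A version for arbitrary bounded domains is given in Theorem \ref{general}. The next theorem shows that \eqref{key} is necessary, in every dimension and whatever the growth of $\ff$ at infinity.

\begin{thm}\label{example}
Let $n\ge3$, let $\ff$ satisfy \eqref{phi}, and let the integral in \eqref{key} be finite. Then there are bilipschitz homeomorphisms $f_m$ of $B(0,1)$ onto itself, equal to the identity outside a fixed compact subset, such that
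$$\sup_m\bigl(\F(f_m)+\|J_{f_m}\|_\infty\bigr)<\infty$$
and $f_m$ converge weakly in $W^{1,n-1}$ to a mapping $f$ with $J_f>0$ a.e.\ that violates (INV).
\end{thm}

For instance, if $\ff(t)=t^{-a}\log^{-\lambda}(1/t)$ near $0$, then (INV) is preserved exactly when $\lambda\le1/\theta$. For $n=3$ the borderline in this scale is $t^{-2}\log^{-4}(1/t)$. Theorem \ref{example} confirms that the power $a$ is sharp for all $n$. It also settles a second expectation of \cite{DHM}. Strong limits of homeomorphisms satisfy (INV) when their Jacobian is positive \cite[Theorem 3.1(b)]{DHM}, so weak and strong limits of $W^{1,n-1}$ homeomorphisms form different classes for every $n\ge3$.

It is natural to hope that Theorem \ref{main} holds for sequences of (INV) mappings as well. Barchiesi, Henao, Mora-Corral and Rodiac \cite[Section 1.2]{BHMR} work with a.e.\ injective mappings that satisfy the divergence identities
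\begin{equation}\label{divid}
\operatorname{Div}\bigl((\operatorname{adj}Df)\,\mathbf u\circ f\bigr)=(\div\mathbf u)\circ f\;J_f,\qquad \mathbf u\in C^1_c(\er^3,\er^3).
\end{equation}
They suggest, in view of \cite{DHM}, that a sufficiently coercive $\ff$ could make this class compact. We show that no $\ff$ satisfying \eqref{phi} does.

\begin{thm}\label{notclosed}
Let $n=3$. There are $C>1$ and a.e.\ injective mappings $f_m\in W^{1,2}(B(0,1),B(0,1))$, equal to the identity outside a fixed compact subset, which satisfy (INV), \eqref{divid} and
$$C^{-1}\le J_{f_m}\le C\quad\text{a.e.},$$
and which converge weakly in $W^{1,2}$ to a mapping that violates (INV).
\end{thm}

We prove Theorem \ref{notclosed} only for $n=3$. It concerns compactness, and does not decide whether the neo-Hookean energy attains its minimum in the class of \cite{BHMR}.

The proof of Theorem \ref{main} takes two ideas from \cite{DHM}: a skeleton on the sphere splits the defect of the degree into large and small bubbles, and the neck of a bubble has small capacity (an estimate that goes back to \cite{KM}). The new ingredients are an optimal cut-off function and a Poincar\'e inequality argument, which replaces the extension across $\partial\Omega$. Theorem \ref{example} rests on the dipole mechanism of \cite{CDL}, realized by a different construction. Theorem \ref{notclosed} exploits the fact that (INV) mappings may cross themselves, as observed in the plane by De Philippis and Pratelli \cite{DPP}.

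\section{Preliminaries}

\subsection{Convention}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constants do not depend on $m$ or on the small parameters $\alpha,\beta,\delta,\ep$, unless a subscript says so. On spheres, Sobolev mappings are represented by their traces.

\subsection{Degree for bounded $W^{1,n-1}$ mappings}
Let $B$ be a ball with boundary $S$ and outer normal $\nu$, and let $g\in W^{1,n-1}(S,\rn)\cap L^\infty$. Let $N_g=(\operatorname{cof}Dg)\nu$. This vector depends only on the tangential derivative $D_\tau g$, and $|N_g|\lesssim|D_\tau g|^{n-1}$. For $A\subset S$ put
$$e(g,A)=\int_A|D_\tau g|^{n-1}\,d\haus .$$
By \cite{CDL} and \cite[Section 2.4]{DHM}, the Brouwer degrees of the mollifications of $g$ converge in $L^1(\rn)$ to an integer valued $BV$ function $\Deg(g,B,\cdot)$ with bounded support, and
\begin{equation}\label{deg}
\int_{\rn}\Deg(g,B,y)\div\mathbf u(y)\,dy=\int_S(\mathbf u\circ g)\cdot N_g\,d\haus
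\end{equation}
for all smooth $\mathbf u$ whose divergence has compact support. If $g$ is continuous, then $\Deg=\deg$ a.e.\ outside $g(S)$. A $W^{1,n-1}$ homeomorphism $g$ with $J_g>0$ a.e.\ is sense preserving \cite{HM}. Hence for such $g$, if $|g(S)|=0$,
\begin{equation}\label{homeo}
\Deg(g,B,\cdot)=\chi_{g(B)}\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{l:deg}
Let $g,h\in W^{1,n-1}(S,\rn)\cap L^\infty$ and $d=\Deg(g,B,\cdot)-\Deg(h,B,\cdot)$. Then
\begin{enumerate}[\rm(i)]
\item $\|d\|_{1}\lesssim\bigl(e(g,A)+e(h,A)\bigr)^{\frac n{n-1}}$ if $g=h$ outside $A$;
\item $\|d\|_{1}\lesssim\|g-h\|_\infty\bigl(e(g,S)+e(h,S)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{deg}, $|Dd|(\rn)\lesssim e(g,A)+e(h,A)$. Since $d$ is integer valued, $|d|\le|d|^{n/(n-1)}$, and the Sobolev inequality applies.

(ii) For smooth mappings, $d$ is the degree of $(x,t)\mapsto tg(x)+(1-t)h(x)$ on $S\times(0,1)$, up to sign, and the area formula gives the bound. The general case follows by mollification.
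\end{proof}

\subsection{(INV) condition}
We use the definition of \cite{CDL,DHM}. The topological image $\topi(f,B)$ is the set of density points of $\{\Deg(f,B,\cdot)\ne0\}$.

\begin{definition}\label{inv}
A mapping $f\in W^{1,n-1}(\Omega,\rn)\cap L^\infty$ satisfies (INV) if for every $x_0\in\Omega$ and a.e.\ sufficiently small $r$, the ball $B=B(x_0,r)$ has the following properties: $f\in W^{1,n-1}(\partial B,\rn)$, $f(x)\in\topi(f,B)$ for a.e.\ $x\in B$, and $f(x)\notin\topi(f,B)$ for a.e.\ $x\in\Omega\setminus B$.
\end{definition}

If preimages of null sets under $f$ are null, then the last two properties follow from
\begin{equation}\label{invsimple}
\Deg(f,B,f(x))=\chi_B(x)\quad\text{for a.e. }x\in\Omega.
\end{equation}

\subsection{Measure of preimages}
Let $\ff$ satisfy \eqref{phi}, and fix $k_0\ge 0$ such that $\ff$ is decreasing on $(0,2^{-k_0}]$. For $k\ge k_0$ set
$$\ff_k=\ff(2^{-k}),\qquad c_k=2^{-\frac k{n-1}}\ff_k^{\theta}.$$
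Since $a\theta=\frac1{n-1}$, monotonicity shows that \eqref{key} is equivalent to $\sum_kc_k=\infty$.

Let $g$ be a homeomorphism with $\F(g)\le C_1$. Then $\int_AJ_g\le|g(A)|$ for Borel sets $A$, see \cite[Theorem A.35]{HK}. Splitting $g^{-1}(E)$ according to whether $J_g\le2^{-k}$ or not, we get
\begin{equation}\label{preimage}
|g^{-1}(E)|\le\frac1{\ff_k}\int_{g^{-1}(E)}\ff(J_g)\,dx+2^k|E|.
\end{equation}
Hence $|g^{-1}(E)|\le\mu(|E|)$, where $\mu(s)=\inf_k(C_1/\ff_k+2^ks)$. The function $\mu$ is nondecreasing and right continuous, and $\mu(0)=0$.

\begin{lemma}\label{l:measure}
Let $\Omega$ be bounded and let $f_m$ be homeomorphisms on $\Omega$ with $\F(f_m)\le C_1$ and $f_m\to f$ a.e. Then $|f^{-1}(E)|\le\mu(|E|)$ for measurable $E$, and $d\circ f_m\to d\circ f$ in measure for every measurable $d\colon\rn\to\er$.
\end{lemma}

\begin{proof}
The first claim follows from Fatou's lemma for open $E$, and then from outer regularity. The second is clear for continuous $d$. In general, $d$ agrees with a continuous function outside a set of small measure, whose preimages under $f_m$ and $f$ are uniformly small.
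\end{proof}

\subsection{Cells on a sphere}
The following lemma is a variant of the skeleton construction of \cite{DHM}.

\begin{lemma}\label{l:cells}
Let $f_m$ be continuous mappings, bounded in $W^{1,n-1}(S,\rn)$, with $f_m\to f$ a.e.\ on $S$. Let $\alpha,\ep>0$. Then there are finitely many disjoint relatively open sets $A_j$ covering almost all of $S$, balls $K_j=\overline B(y_j,\ep)$ and a subsequence such that
$$\diam A_j<\ep,\qquad e(f,A_j)\le\alpha,\qquad f_m(\partial A_j)\subset\operatorname{int}K_j .$$
\end{lemma}

\begin{proof}
Let $\eta\in(0,\alpha)$. Take $r<\ep/4$, small compared with the radius of $S$, such that $e(f,S\cap B(z,2r))\le\eta$ for all $z\in S$. Cover $S$ by finitely many balls $B(z_j,r)$ with $z_j\in S$. By the theorems of Fubini and Fatou we can choose successively $r_j\in(r,2r)$ and subsequences with the following properties. On $T_j=S\cap\partial B(z_j,r_j)$, the sequence $f_m$ is bounded in $W^{1,n-1}(T_j)$ and converges to $f$ a.e., and $r\int_{T_j}|D_\tau f|^{n-1}\lesssim\eta$. As $\dim T_j=n-2$, Morrey's inequality shows that the convergence on $T_j$ is uniform and $\diam f(T_j)\lesssim\eta^{1/(n-1)}$. We take $\eta$ so small that $\diam f(T_j)\le\ep/3$.

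Discard caps $C_j=S\cap B(z_j,r_j)$ until none is contained in another, and put $A_j=C_j\setminus\bigcup_{l<j}\overline{C_l}$. If the closures of two remaining caps meet, then so do their boundaries, because $\dim S\ge2$. Thus $\partial A_j$ is covered by $T_j$ and the sets $T_l$ that meet $T_j$. Any $y_j\in f(T_j)$ works for large $m$.
\end{proof}

\section{Validity of (INV) for limits of homeomorphisms}

\begin{thm}\label{general}
Let $n\ge3$, let $\Omega\subset\rn$ be a bounded domain, and let $\ff$ satisfy \eqref{phi} and \eqref{key}. Let $f_m\colon\Omega\to f_m(\Omega)\subset\rn$ be uniformly bounded homeomorphisms with $\F(f_m)\le C_1$ that converge weakly in $W^{1,n-1}$ to $f$. Then for every $x_0\in\Omega$ and a.e.\ $r<\dist(x_0,\partial\Omega)$, the ball $B=B(x_0,r)$ satisfies
\begin{equation}\label{shift}
\Deg(f,B,f(x))=\chi_B(x)-k_B\quad\text{for a.e. }x\in\Omega
\end{equation}
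with some integer $k_B$. Moreover, $k_B=0$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\Omega$ and $\Omega'$ are Lipschitz domains and $f_m(\Omega)=\Omega'$ for all $m$;
\item all $f_m$ coincide outside a compact subset of $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) gives \eqref{invsimple}, and preimages of null sets under $f$ are null by Lemma \ref{l:measure}.
\end{proof}

Condition \eqref{key} is used only in the next lemma.

\begin{lemma}\label{l:cutoff}
Assume \eqref{phi} and \eqref{key}, and let $C_1,\beta>0$. Then there are $\beta'>0$ and a Lipschitz function $u\colon\rn\to[0,1]$, with $u=0$ on $B(0,\beta')$ and $u=1$ outside $B(0,\beta)$, such that
$$\int_\Omega\bigl|D\bigl(u(g(x)-y)\bigr)\bigr|\,dx\le\beta$$
for all $y\in\rn$ and all homeomorphisms $g$ with $\F(g)\le C_1$.
\end{lemma}

\begin{proof}
Put $\rho_k=2^{-\frac k{n-1}}\ff_k^{-1/(n-1)^2}$. Then $\rho_{k+1}\le2^{-\frac1{n-1}}\rho_k$ and
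\begin{equation}\label{identities}
2^k\rho_k^n\ff_k=c_k=\rho_k\ff_k^{\frac{n-2}{n-1}}.
\end{equation}
Fix $K$ with $\rho_K<\beta$. For $L>K$ let $\Sigma=\sum_{k=K}^Lc_k$. Let $u$ be the radial function that vanishes on $B(0,\rho_{L+1})$, increases linearly by $c_k/\Sigma$ on $[\rho_{k+1},\rho_k]$ for $K\le k\le L$, and equals $1$ beyond $\rho_K$. By \eqref{identities}, its slope on $[\rho_{k+1},\rho_k]$ is at most $C\ff_k^{(n-2)/(n-1)}/\Sigma$.

Let $G_k=\{\rho_{k+1}<|g-y|\le\rho_k\}$ and $e_k=\int_{G_k}(|Dg|^{n-1}+\ff(J_g))$. By \eqref{preimage} and \eqref{identities} we have $\ff_k|G_k|\lesssim e_k+c_k$. H\"older's inequality, first for integrals and then for sums, yields
$$
\int_\Omega|D(u(g-y))|\lesssim\frac1\Sigma\sum_{k=K}^Le_k^{\frac1{n-1}}\bigl(\ff_k|G_k|\bigr)^{\frac{n-2}{n-1}}
\lesssim\frac{C_1^{\frac1{n-1}}(C_1+\Sigma)^{\frac{n-2}{n-1}}}{\Sigma}.
$$
By \eqref{key}, $\Sigma\to\infty$ as $L\to\infty$, so the right hand side tends to $0$.
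\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\underline{Step 1. Plan and choice of the sphere.}
Up to a small error, the degrees of $f_m$ and $f$ differ by a bounded number of bubbles. Material can cross the surface of a bubble only through its neck. Lemma \ref{l:cutoff} will show that almost all of the material therefore lies on one side of each bubble.

We may assume that $f_m\to f$ a.e. For a.e.\ $r$, the sphere $S=\partial B(x_0,r)$ has these properties: $f,f_m\in W^{1,n-1}(S)$, $f_m\to f$ a.e.\ on $S$, and $|f_m(S)|=0$. By Fatou's lemma we may also assume, for a subsequence, that
$$e(f_m,S)+e(f,S)\le M<\infty .$$
We fix such $r$ and omit $B$ from the notation for the degree. Fix a Lipschitz domain $U$ with $B\subset U\subset\subset\Omega$; in case (a) take $U=\Omega$ instead. Let $\alpha,\beta\in(0,1)$, take $u$ and $\beta'$ from Lemma \ref{l:cutoff}, and let $0<\ep<\beta'$. Let $A_j$ and $K_j=\overline B(y_j,\ep)$ be given by Lemma \ref{l:cells}.

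\underline{Step 2. Decomposition into bubbles.}
Let $P_j$ be the nearest point projection onto $K_j$; it is $1$-Lipschitz. For $g=f_m$ or $g=f$ define
$$g^j=g-(g-P_j\circ g)\chi_{A_j},\qquad \hat g=g-\sum_j(g-P_j\circ g)\chi_{A_j}.$$
These mappings belong to $W^{1,n-1}(S)$, and their derivatives are bounded by $|D_\tau g|$. For $g=f_m$ this holds because $g-P_j\circ g$ vanishes near $\partial A_j$. For $g=f$ the Sobolev regularity follows by passing to the weak limit.

Put $b_j(g)=\Deg(g,\cdot)-\Deg(g^j,\cdot)$. By \eqref{deg},
\begin{equation}\label{bubble}
\int_{\rn}b_j(g)\div\mathbf u=\int_{A_j}\bigl((\mathbf u\circ g)\cdot N_g-(\mathbf u\circ g^j)\cdot N_{g^j}\bigr)\,d\haus .
\end{equation}
Summing over $j$ gives $\Deg(g,\cdot)=\Deg(\hat g,\cdot)+\sum_jb_j(g)$. Since $\|\hat f_m-\hat f\|_\infty\le2\ep$, Lemma \ref{l:deg} gives
$$\|\Deg(\hat f_m,\cdot)-\Deg(\hat f,\cdot)\|_1\lesssim M\ep,\qquad\|b_j(g)\|_1\lesssim e(g,A_j)^{\frac n{n-1}}.$$
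The set $I_m=\{j\colon e(f_m,A_j)>\alpha\}$ has at most $M/\alpha$ elements, and
\begin{equation}\label{error}
\Bigl\|\Deg(f_m,\cdot)-\Deg(f,\cdot)-\sum_{j\in I_m}b_j(f_m)\Bigr\|_1\le CM\bigl(\ep+\alpha^{\frac1{n-1}}\bigr).
\end{equation}

\underline{Step 3. A bubble does not separate the material.}
Fix $j$ and $m$, and write $b=b_j(f_m)$ and $\sigma=\beta+\ep^{n-1}+\mu(|B(0,\beta)|)$. We claim that there is an integer $k$ with
\begin{equation}\label{oneside}
|\{x\in U\colon b(f_m(x))\ne k\}|\le C_U\sigma .
\end{equation}
By \eqref{bubble}, $Db$ is supported in the compact set $Y=f_m(\overline{A_j})\cup K_j$. So we may represent $b$ as a constant on each component of $\rn\setminus Y$; it is zero on the unbounded one. Since $f_m$ is continuous and injective, $b\circ f_m$ is locally constant outside
$$f_m^{-1}(Y)=\overline{A_j}\cup f_m^{-1}(K_j).$$
Let $\zeta$ be a Lipschitz function with values in $[0,1]$ that vanishes near $\overline{A_j}$, equals $1$ outside a ball of radius $3\ep$, and satisfies $\int|D\zeta|\lesssim\ep^{n-1}$. The function $v=\zeta\cdot u(f_m-y_j)$ vanishes near $f_m^{-1}(Y)$, and
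$$\int_\Omega|Dv|\lesssim\sigma,\qquad|\{v\ne1\}|\lesssim\sigma .$$
For any $I\subset\mathbb Z$, the function $w_I=v\chi_{\{b\circ f_m\in I\}}$ coincides near each point either with $v$ or with $0$. Hence $w_I\in W^{1,1}(\Omega)$ and $\int|Dw_I|\lesssim\sigma$. Moreover,
\begin{equation}\label{wI}
|U\cap\{b\circ f_m\in I\}|\le|\{v\ne1\}|+\int_Uw_I .
\end{equation}
Let $k$ be an integer median of $b\circ f_m$ on $U$. For $I=\{i>k\}$ and for $I=\{i<k\}$, the function $w_I$ vanishes on at least half of $U$. The Poincar\'e inequality gives $\int_Uw_I\le C_U\sigma$, and \eqref{oneside} follows.

\underline{Step 4. In case (a) we can take $k=0$.}
Let $X$ be the closure of the unbounded component of $\rn\setminus\overline{\Omega'}$. It is a connected manifold, and its boundary is a union of components of $\partial\Omega'$. Removing a small coordinate ball or half-ball does not disconnect $X$. By compactness of $\partial X$, the following therefore holds if $\ep$ is small in terms of $\beta'$ and $\Omega'$: for every $y$, each point of $X\setminus B(y,\beta')$ can be joined to infinity within $X\setminus\overline B(y,\ep)$.

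Since $f_m(\overline{A_j})\cap X=\emptyset$, the set $X\setminus B(y_j,\beta')$ lies in the unbounded component of $\rn\setminus Y$. Thus $u(\cdot-y_j)\chi_{\{b\ne0\}}$ vanishes in a neighbourhood of $X$.

The cluster set of $f_m$ at a component of $\partial\Omega$ is a connected subset of $\partial\Omega'$, and these cluster sets cover $\partial\Omega'$. So one of them lies in $\partial X$. Consequently $w_{\mathbb Z\setminus\{0\}}$ vanishes near one of the finitely many components of $\partial\Omega$. The Friedrichs inequality and \eqref{wI} give \eqref{oneside} with $k=0$.

\underline{Step 5. Conclusion.}
By \eqref{homeo}, $\Deg(f_m,f_m(x))=\chi_B(x)$ a.e. The function in \eqref{error} is integer valued, so the measure of the set where it is nonzero is at most its $L^1$ norm. Together with \eqref{oneside}, this gives an integer $k_m$, equal to $0$ in case (a), such that
$$
|\{x\in U\colon\Deg(f,f_m(x))\ne\chi_B(x)-k_m\}|\le\mu\bigl(CM(\ep+\alpha^{\frac1{n-1}})\bigr)+\frac{M}{\alpha}C_U\sigma .
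$$
The right hand side is as small as we wish if we choose first $\alpha$, then $\beta$, and then $\ep$. By Lemma \ref{l:measure}, $\Deg(f,f_m(\cdot))\to\Deg(f,f(\cdot))$ in measure. Hence $\chi_B-\Deg(f,f(\cdot))$ is constant on subsets of $U$ of measure arbitrarily close to $|U|$, and so it is constant a.e.\ in $U$. In case (a) the constant is $0$. Exhausting $\Omega$ by domains $U$, we obtain \eqref{shift}.

In case (b), take $U$ so large that all $f_m$ coincide outside a compact subset of $U$. Let $\lambda$ be the maximum on $\partial U$ of their common first coordinate. Since $f_m$ is open, $f_m(\overline U)\subset\{y_1\le\lambda\}$. Therefore $\Deg(f,\cdot)=0$ a.e.\ on $\{y_1>\lambda\}$. By openness again, $f$ maps a nonempty open subset of $\Omega\setminus\overline U$ into $\{y_1>\lambda\}$. Hence $k_B=0$.
\end{proof}

\section{Counterexample: necessity of the integral condition}

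We write $x=(x',x_n)$ and $\|x\|=|x'|+|x_n|$.

\begin{proof}[Proof of Theorem \ref{example}]
\textbf{Step 1. Geometric idea.}
We compose three mappings. The mapping $\Pi_\ep$ squeezes a flat disc into a tiny ball. A fixed chart $\Xi$ identifies this disc with a cup, so that $\Pi_\ep\circ\Xi$ turns the cross-sections of the cup into almost closed surfaces. The mapping $G$ inflates a tube of radius $\delta$ to the full width of the cup. Thus the cross-sections of the tube become bubbles that enclose the material at the bottom of the cup.

\textbf{Step 2. The radial profile.}
By assumption $\sum c_k<\infty$. For $k\ge0$ put
$$
\tilde c_k=\sum_{i\ge k_0}2^{-\frac{|i-k|}{n-1}}c_i,\qquad
\psi_k=\bigl(2^{\frac k{n-1}}\tilde c_k\bigr)^{1/\theta},\qquad
\rho_k=2^{-\frac k{n-1}}\psi_k^{-1/(n-1)^2}.
$$
Then $\sum\tilde c_k<\infty$, $\psi_k\le\psi_{k+1}\lesssim\psi_k$, and $\psi_k\ge\ff_k$ for $k\ge k_0$. The identities \eqref{identities} hold with $\psi_k,\tilde c_k$ in place of $\ff_k,c_k$.

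Let $\psi=\psi_k$ on $[2^{-k},2^{1-k})$ for $k\ge1$, and $\psi=\psi_0$ on $[1,\infty)$. This function is nonincreasing, $\psi(t/2)\lesssim\psi(t)$, and $\ff\le C_L\psi$ on every interval $(0,L]$. Our Jacobians will be bounded, so it suffices to estimate the energy with $\psi$ in place of $\ff$.

The numbers $2^k\rho_k^n$ decrease at least geometrically, so
$$t_k:=\sum_{i\ge k}2^i\rho_i^n\approx2^k\rho_k^n=\tilde c_k/\psi_k .$$
Let $\rho(0)=0$ and $\rho(t_k)=\rho_k$, and let $\rho$ be affine on each $[t_{k+1},t_k]$. Continue $\rho$ as an increasing piecewise affine function with $\rho(t)=t+1$ for large $t$. On $(t_{k+1},t_k)$ we have $\rho\approx\rho_k$, $\rho'\approx\rho_k/t_k$ and $\rho^{n-1}\rho'\approx2^{-k}$. From \eqref{identities} we obtain, for $\ep=t_k$,
\begin{equation}\label{small}
\frac{\rho(\ep)^n}{\ep}\approx2^{-k},\qquad
\ep\Bigl[\Bigl(\frac{\rho(\ep)}\ep\Bigr)^{n-1}+\psi\Bigl(\frac{\rho(\ep)^n}\ep\Bigr)\Bigr]\approx\tilde c_k\to0 .
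\end{equation}
Summing over $k$, we see that on bounded intervals
\begin{equation}\label{profile}
(\rho')^{n-1}+\psi(\rho^{n-1}\rho')\in L^1,\qquad\rho^{n-1}\rho'\lesssim1,\qquad\rho(t)\lesssim t^{\frac{n-2}{n-1}} .
\end{equation}
The last bound is H\"older's inequality. From now on $\ep<\frac12$ is one of the numbers $t_k$.

\textbf{Step 3. Collapsing a disc.}
Let $\eta(t)=\min\{1,(3-|t|)_+/2\}$ and
$$
\Phi_\ep(x)=\Bigl(x',\,x_n+(1-\ep)\,\eta(x_n)\operatorname{sgn}(x_n)\min\Bigl\{\frac{|x_n|}\ep,(1-|x'|)_+\Bigr\}\Bigr).
$$
This homeomorphism maps the lens $L_\ep=\{|x_n|\le\ep(1-|x'|)\}$ linearly onto $\{\|y\|\le1\}$. Outside the lens, $|D\Phi_\ep|\lesssim1$ and $\frac12\le J_{\Phi_\ep}\le1$. With $\ell_\ep(t)=\max\{t,\frac t2+\ep\}$ and $y=\Phi_\ep(x)$, define
$$
\Pi_\ep(x)=\begin{cases}
\rho(\ep)\,y=\rho(\ep)\,(x',x_n/\ep),&x\in L_\ep,\\
\rho(d)\,y/\|y\|,\quad d=\ell_\ep(\|y\|-1),&x\notin L_\ep .
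\end{cases}
$$
Then $\Pi_\ep$ is a bilipschitz homeomorphism of $\rn$, equal to the identity outside a fixed ball. In that ball, outside $L_\ep$,
\begin{equation}\label{outside}
|\Pi_\ep|\le\rho(d),\qquad|D\Pi_\ep|\lesssim1+\rho'(d),\qquad J_{\Pi_\ep}\approx\rho(d)^{n-1}\rho'(d).
\end{equation}
On $L_\ep$, which has measure $\approx\ep$, we have $|D\Pi_\ep|\approx\rho(\ep)/\ep$ and $J_{\Pi_\ep}=\rho(\ep)^n/\ep$. As $\ep\to0$, the mappings $\Pi_\ep$ converge uniformly to a mapping $\Pi_0$. It sends the disc $D=\{|x'|\le1,\ x_n=0\}$ to $0$, and it maps $\rn\setminus D$ homeomorphically onto $\rn\setminus\{0\}$.

Now let $\kappa(z)=\min\{\max\{z,1\},4\}$ and
$$\Xi(w,z)=\tfrac1{10}\bigl(\kappa(z)w,\ z-\kappa(z)|w|\bigr),\qquad T_\ep=\Pi_\ep\circ\Xi .$$
The mapping $\Xi$ is a sense preserving, locally bilipschitz homeomorphism of $\rn$. The \emph{cup} is the set $\Xi^{-1}(D)=\{z=\kappa(z)|w|,\ z\le10\}$. By \eqref{small}, \eqref{profile}, \eqref{outside} and integration over the level sets of $\|y\|$,
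\begin{equation}\label{Tbound}
J_{T_\ep}\le C_R\ \text{ on }B(0,R),\qquad\int_{B(0,R)}\bigl(|DT_\ep|^{n-1}+\psi(J_{T_\ep})\bigr)\le C_R .
\end{equation}

We need more information on the cylinder $\M=\{|w|\le2,\ 1\le z\le4\}$, where $\Xi(w,z)=\frac z{10}(w,1-|w|)$. Write $s=|w|$. The point $\Xi(w,z)$ lies in $L_\ep$ if $|1-s|\le\ep/2$, and it does not if $|1-s|>10\ep$. When it does not,
$$\|\Phi_\ep(\Xi(w,z))\|-1=\tfrac z{10}|1-s|-\ep\bigl(1-\tfrac{zs}{10}\bigr).$$
For $s<1$ this is an affine function of $s$ with slope $-(1-\ep)z/10$. Therefore \eqref{small}--\eqref{outside} give, for a.e.\ $z\in[1,4]$,
\begin{equation}\label{slice}
\int_{|w|<1}|DT_\ep(w,z)|^{n-1}\,dw\lesssim1,\qquad|T_\ep(w,z)|\le\rho(|1-s|+\ep).
\end{equation}

\textbf{Step 4. Inflating a tube.}
Let $0<\delta<\frac12$ and $\ep\le\delta^{n-1}$. For $z\in[1,4]$ put
$$h(z)=\min\{1,\delta+\dist(z,[2,3])\},\qquad V(z)=1+\lambda_\delta\int_1^zh^{n-1},$$
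where $\lambda_\delta\approx1$ is chosen so that $V(4)=4$. For $(x',z)\in\M$ and $r=|x'|$ define $s=s(r,z)$ by
$$
s=\frac rh\ \text{ if }r\le h,\qquad s^{n-1}=1+\frac{2^{n-1}-1}{2^{n-1}-h^{n-1}}\bigl(r^{n-1}-h^{n-1}\bigr)\ \text{ if }r\ge h .
$$
Let $\vartheta(s)$ equal $1$ for $s\le1$ and $0$ for $s\ge1+\ep/2$, and let it be affine in between. Set
$$G(x',z)=\bigl(s\,x'/r,\ Z\bigr),\qquad Z=z+\vartheta(s)(V(z)-z).$$
The mapping $G$ is the composition of a mapping that is increasing on horizontal rays and one that is increasing on vertical segments. It is a bilipschitz homeomorphism of $\M$ and it is the identity on $\partial\M$. We extend it by the identity.

\textbf{Step 5. Energy of $g=T_\ep\circ G$.}
Outside $\M$ we use \eqref{Tbound}. The cylinder $\M$ splits into three regions.

\underline{The region $s<1$.} Here $G=(x'/h(z),V(z))$, so $J_G=\lambda_\delta$ and $|DG|\lesssim1/h(z)$. The substitution $x'=h(z)w$ and \eqref{slice} give
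$$\int_{\{s<1\}}|Dg|^{n-1}\lesssim\int_1^4\int_{|w|<1}|DT_\ep(w,V(z))|^{n-1}\,dw\,dz\lesssim1 .$$

\underline{The region $s>1+\ep/2$.} Here $Z=z$ and $J_G=\partial(s^{n-1})/\partial(r^{n-1})\approx1$. Also $|\partial_rs|+|\partial_zs|\lesssim1$, so $|\partial_rg|+|\partial_zg|\lesssim|DT_\ep|\circ G$. The mapping $g$ commutes with rotations about the axis. Hence its derivatives in the remaining directions are at most $|g|/r$. We have $s-1\le r^{n-1}$ and $\ep\le\delta^{n-1}\le r^{n-1}$. Thus \eqref{slice} and \eqref{profile} give
$$|g|/r\le\rho(2r^{n-1})/r\lesssim r^{n-3}\lesssim1 .$$
By \eqref{Tbound} and a change of variables, $\int|Dg|^{n-1}\lesssim1$ over this region.

In both of these regions $J_G\approx1$. So \eqref{Tbound} also gives $J_g\lesssim1$ and $\int\psi(J_g)\lesssim1$ there.

\underline{The layer $1<s<1+\ep/2$.} Its measure is at most $C\ep$, and $\Xi\circ G$ maps it into $L_\ep$. Therefore
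$$g=\frac{\rho(\ep)Z}{10}\Bigl(s\frac{x'}r,\ \frac{1-s}\ep\Bigr).$$
Since $|Ds|\lesssim1$, $|DZ|\lesssim1/\ep$ and $1/r\le1/\ep$, we get $|Dg|\lesssim\rho(\ep)/\ep$. Further, $J_G\approx1-\vartheta+\vartheta V'$, and so
$$\delta^{n-1}\rho(\ep)^n/\ep\lesssim J_g\lesssim\rho(\ep)^n/\ep\lesssim1 .$$
By \eqref{small}, the energy of the layer is at most $C_\delta\tilde c_k$, where $\ep=t_k$. We choose $\ep=\ep(\delta)$ so small that this is at most $1$.

It follows that $f_\delta=\Xi^{-1}\circ T_{\ep(\delta)}\circ G$ are bilipschitz homeomorphisms, equal to the identity outside a fixed ball, with uniformly bounded Jacobians and energies.

\textbf{Step 6. The limit violates (INV).}
As $\delta\to0$, we have $f_\delta\to f=\Xi^{-1}\circ T_0\circ G_0$ a.e., and hence weakly in $W^{1,n-1}$. Here $T_0=\Pi_0\circ\Xi$, and $G_0$ is given by the formulas of Step 4 with $\delta=0$ and $\vartheta=\chi_{\{s\le1\}}$. These formulas show that $J_f>0$ a.e.

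Let $x_0=(0,3)$. The mapping $G_0$ jumps across $\{r=h(z)\}$, but its limits from both sides lie on the cup, where $T_0=0$. So $f$ is continuous in a punctured neighbourhood of $x_0$. By symmetry, $V(3)=\frac52$ for $\delta=0$. As $t\to0+$, the values $T_0(G_0(x_0+t\xi))$ converge, uniformly in $\xi\in\sph^{n-1}$, to
$$F(\xi)=\begin{cases}T_0(\xi'/\xi_n,\tfrac52),&|\xi'|<\xi_n,\\0,&\text{otherwise.}\end{cases}$$

The set $W=\{\kappa(z)|w|<z<\frac52\}$ is a topological ball. Its boundary consists of the disc $\Delta=\{|w|<1,\ z=\frac52\}$ and a part of the cup. As $T_0$ is injective off the cup, $\deg(T_0,W,y)=1$ for $y\in T_0(W)$. Both $F$ and $T_0|_{\partial W}$ are obtained by composing the map that $T_0$ induces on the sphere $\overline\Delta/\partial\Delta$ with a map of degree $\pm1$. Hence $F$ has winding number $\pm1$ around every point of $T_0(W)$.

Fix a closed ball $B_1\subset W\cap\{z<1\}$. On $B_1$ the mapping $G_0$ is the identity. For all small $t$ we conclude that $\deg(f,B(x_0,t),\cdot)=\pm1$ in a neighbourhood of $f(B_1)$, while $B_1\cap B(x_0,t)=\emptyset$. Thus (INV) fails. It remains to take $\delta=1/m$ and to rescale to the unit ball.
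\end{proof}

\section{Counterexample: the (INV) class is not weakly closed}

We work on $\sph^3\subset\mathbb C^2$, with points $y=(y_1,y_2)$, and we let $\gamma=\{y_2=0\}$. The following lemma expands volume near $\gamma$ by turning $\gamma$ into a fractal curve. Iterating a map of nested tubes is a known way to do this, see e.g.\ \cite{Wu}.

\begin{lemma}\label{l:snow}
There are a continuous mapping $Q\colon\sph^3\to\sph^3$ and a compact null set $\Gamma\supset Q(\gamma)$ such that $Q$ is a diffeomorphism of $\sph^3\setminus\gamma$ onto $\sph^3\setminus\Gamma$ and
$$J_Q(y)\approx|y_2|^{-1},\qquad|DQ(y)|\lesssim|y_2|^{-2/5}.$$
Moreover, $Q$ is a uniform limit of diffeomorphisms that are the identity on $\{|y_2|\ge\frac12\}$.
\end{lemma}

\begin{proof}
By means of the chart $(t,\zeta)\mapsto(\sqrt{1-|\zeta|^2/4}\,e^{2\pi it},\zeta/2)$, it is enough to work in $\er\times\mathbb C$ with mappings that commute with $t\mapsto t+1$ and are the identity for $|\zeta|\ge1$. Write $T(r)=\{|\zeta|\le r\}$. Let $q\ge3$ be an integer and $M=q^3$. Put
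$$R(t,\zeta)=(t,e^{2\pi iqt}\zeta),\qquad A(t,\zeta)=(t+\sigma(\zeta),\alpha(\zeta)).$$
Here $\sigma$ is a smooth function and $\alpha$ is a diffeomorphism of $\mathbb C$. Outside a compact subset of the open unit disc, $\sigma=0$ and $\alpha(\zeta)=\zeta$. For $|\zeta|\le1/M$ we require
$$\sigma(\zeta)=-\tfrac q\pi\operatorname{Im}\zeta,\qquad\alpha(\zeta)=\tfrac12+q\operatorname{Re}\zeta+iq^2\operatorname{Im}\zeta .$$
Such $\alpha$ exists, since this affine map is sense preserving and satisfies $|\alpha-\frac12|\le1/q$ on the small disc.

The diffeomorphism $\Psi=R\circ A\circ R^{-1}$ is the identity outside $T(1)$. On $T(1/M)$ we have $J_\Psi=M$ and $|DR^{-1}|\le2$. Up to a rotation of the second component, the three partial derivatives of $R\circ A$ there are
$$(1,2\pi iq\alpha),\qquad(0,q),\qquad\bigl(-\tfrac q\pi,\ iq^2(1-2\alpha)\bigr).$$
Thus the operator norm satisfies $|D\Psi|\le C_0q$ on $T(1/M)$, with an absolute constant $C_0$. Fix $q$ so large that $C_0q\le M^{2/5}$.

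Let $\Psi_k(x)=M^{-k}\Psi(M^kx)$ and $Q_k=\Psi_0\circ\dots\circ\Psi_k$. Each $\Psi_k$ preserves $T(M^{-k})$ and is the identity outside it. By the chain rule, on $T(M^{-k})$ we have
$$J_{Q_{k-1}}=M^k,\qquad|DQ_{k-1}|\le M^{2k/5}.$$
Hence $|Q_k-Q_{k-1}|\lesssim M^{-3k/5}$, and $Q_k$ converge uniformly to some $Q$. Outside $T(M^{-k-1})$ we have $Q=Q_k=Q_{k-1}\circ\Psi_k$. This gives the estimates for $M^{-k-1}<|\zeta|\le M^{-k}$. Finally, let $\Gamma=\bigcap_kQ_{k-1}(T(M^{-k}))$. These sets are nested, and the $k$-th has volume $\pi M^{-k}$ per period.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notclosed}]
\textbf{Step 1. Geometric idea.}
We view the target as an open book with binding $\gamma$. We cut the domain into six blocks joining two poles, map each block onto a sector of the book, and collapse all interfaces into $\gamma$. The sectors can then be arranged in an order that differs from the order of the blocks. Two of the blocks are thin. When they disappear, the cancellation of degrees at the poles is lost.

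\textbf{Step 2. Folding $\sph^2$.}
Let $H=\{p=(p',p_3)\in\sph^2\colon p_3\ge0\}$. By stereographic projection we identify $\sph^2$ with $\er^2\cup\{\infty\}$, and $H$ with the closed upper half-plane. Derivatives refer to the spherical metric, and $p_3$ keeps its meaning. Let $\|w\|=|w_1|+|w_2|$, $w_*=(3,0)$ and
$$F_\delta(w)=\bigl(w_1,\ |w_2|-(\delta-|w_1|)_+\bigr).$$
For $0<\delta<1$ define a continuous mapping $p_\delta\colon\sph^2\to H$ by
$$
p_\delta(w)=\begin{cases}
F_\delta(\delta^2w/\|w\|^2),&\|w\|\le\delta,\\
w_*+F_1\bigl((w-w_*)/\|w-w_*\|^2\bigr),&\|w-w_*\|\le1,\\
F_\delta(w)-\bigl(0,(1-|w_1-3|)_+\bigr),&\text{otherwise.}
\end{cases}
$$
Denote by $D_1,D_2$ the lower and upper halves of the large rhombus, by $D_3,D_6$ the lower and upper halves of the small rhombus, and by $D_4,D_5$ the lower and upper halves of the rest. Then $p_\delta$ is a bilipschitz homeomorphism of each $D_i$ onto $H$. It preserves orientation for odd $i$ and reverses it for even $i$.

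Let $\varrho(p)$ be the spherical distance from $p$ to $0\in\partial H$, and let $\tau(p)=(1+\varrho(p)/\delta)^{-4}$. Since $p_3\le\varrho(p)$, we have $p_3|\nabla\tau|\le4$. Moreover,
\begin{equation}\label{fold}
|Dp_\delta|^2\approx|J_{p_\delta}|\approx\begin{cases}1/\tau(p_\delta)&\text{on }D_3\cup D_6,\\1&\text{elsewhere.}\end{cases}
\end{equation}
To see the first line, let $v=\delta^2w/\|w\|^2$. Then $\|v\|\approx\delta+|p_\delta(w)|$. The Euclidean stretching of $p_\delta$ is comparable to $\|v\|^2/\delta^2$ in all directions. So the spherical stretching is comparable to $\|v\|^2/(\delta^2(1+\|v\|^2))\approx(1+\varrho/\delta)^2$.

\textbf{Step 3. Definition and estimates.}
Put $E(p,\phi)=(p',p_3e^{i\phi})\in\sph^3$, and define functions on $H$ by
$$(\phi_0,\dots,\phi_6)=\bigl(0,\ \tfrac\pi2,\ \pi,\ \pi+\tau,\ \tfrac{3\pi}2,\ 2\pi-\tau,\ 2\pi\bigr).$$
For $Z\in[0,1]$ let
$$
\Phi_i(p,Z)=\begin{cases}(1-Z)\phi_{i-1}+Z\phi_i,&i\text{ odd},\\(1-Z)\phi_i+Z\phi_{i-1},&i\text{ even}.\end{cases}
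$$
In the domain $\sph^3$ we use coordinates $(\omega\sin s,\cos s)$ with $\omega\in\sph^2$ and $s\in[0,\pi]$. Put $Z(s)=\frac2\pi\int_0^s\sin^2$. On the $i$-th \emph{block} $\{\omega\in D_i\}$ define
$$h_\delta=E\bigl(p_\delta(\omega),\ \Phi_i(p_\delta(\omega),Z(s))\bigr),\qquad g_\delta=Q\circ h_\delta .$$

Let $\Sigma$ be the union of the boundaries of the blocks. Away from the poles $s=0,\pi$, the mapping $h_\delta$ is continuous, because $E(p,\phi)$ does not depend on $\phi$ when $p\in\partial H$, and it sends $\Sigma$ into $\gamma$. It is a locally bilipschitz homeomorphism of $\sph^3\setminus\Sigma$ onto $\sph^3\setminus X$. Here $X$ is the union of the six \emph{pages} $\{E(p,\phi_i(p))\colon p\in H\}$.

The volume elements are $\frac\pi2\,d\omega\,dZ$ in the domain and $p_3\,dp\,d\phi$ in the target. The product $J_{p_\delta}\partial_Z\Phi_i$ is positive on every block, and it is comparable to $1$ by \eqref{fold}. After a reflection of the target, if necessary, we thus have $J_{h_\delta}\approx p_3$, where $p=p_\delta(\omega)$. Lemma \ref{l:snow} gives
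$$J_{g_\delta}\approx1 .$$
Since $p_3|\nabla\tau|\le4$ and $|Dp_\delta|\gtrsim1$, we have $|Dh_\delta|\lesssim|Dp_\delta|/\sin s$. Hence
$$
\int_{\sph^3}|Dg_\delta|^2\lesssim\sum_{i=1}^6\int_{D_i}p_3^{-4/5}\,|J_{p_\delta}|\,d\omega=6\int_Hp_3^{-4/5}\,dp<\infty .
$$
The mapping $g_\delta$ is continuous off the poles and locally Lipschitz off $\Sigma$, which is a finite union of smooth surfaces. So it is absolutely continuous on almost all coordinate lines, and $g_\delta$ is bounded in $W^{1,2}$ uniformly in $\delta$.

On the first block $h_\delta$ does not depend on $\delta$. Choose an interior point $x_*$ of this block near which $h_\delta$ is smooth and takes values in $\{|y_2|>\frac12\}$. Let $\Lambda$ be a sense preserving diffeomorphism of $\sph^3$ that agrees with $h_\delta$ near $x_*$. Then $\Lambda^{-1}\circ g_\delta$ is the identity on a fixed neighbourhood of $x_*$, and no other point is mapped into this neighbourhood. Stereographic projection from $x_*$ turns it into a mapping $f_\delta$ of $\er^3$. This mapping is the identity outside a fixed ball and maps that ball into itself. It is injective a.e., bounded in $W^{1,2}$ of the ball, and $J_{f_\delta}\approx1$.

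\textbf{Step 4. The mappings $f_\delta$ satisfy (INV) and \eqref{divid}.}
Let $Y\subset\er^3$ be the compact null set that corresponds to $\Gamma\cup Q(X)$. Every $y\notin Y$ has exactly one preimage, and near this preimage $f_\delta$ is a sense preserving homeomorphism. Also, $f_\delta$ and its inverse preserve null sets.

As $s\to0$, the mapping $h_\delta$ converges uniformly in $\omega$ to a mapping $\sph^2\to X$. This limit sends the pairs $(D_6,D_1)$, $(D_2,D_3)$ and $(D_4,D_5)$ onto the pages $\phi_0$, $\phi_2$ and $\phi_4$, respectively. The two discs of each pair are mapped with opposite orientations. Since $H_2(X)\to H_2(X,\gamma)$ is injective, the limit is null-homologous in $X$. The same holds as $s\to\pi$, with the pairs $(D_1,D_2)$, $(D_3,D_4)$ and $(D_5,D_6)$.

Consequently, for $y\notin Y$, the degree of $f_\delta$ at $y$ on a sufficiently small ball about either pole is zero. By excision,
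$$\deg(f_\delta,B,y)=\chi_{f_\delta(B)}(y),\qquad y\notin Y\cup f_\delta(\partial B),$$
for every ball $B$ whose boundary avoids the poles. This gives \eqref{invsimple}, and so (INV). Together with \eqref{deg} and the area formula, it also gives
$$\int_{\partial B}\bigl((\operatorname{adj}Df_\delta)\,\mathbf u\circ f_\delta\bigr)\cdot\nu\,d\mathcal H^2=\int_B(\div\mathbf u)\circ f_\delta\;J_{f_\delta}\,dx$$
for every centre and a.e.\ radius. Thus \eqref{divid} holds when tested with radial mollifiers, and therefore it holds in distributions.

\textbf{Step 5. The limit violates (INV).}
As $\delta\to0$, we have $f_\delta\to f_0$ a.e., and hence weakly in $W^{1,2}$. Here $h_0$ and $f_0$ are given by the same formulas, with $\tau=0$ and without the blocks $3$ and $6$. The mapping $f_0$ is continuous off the poles.

Consider the limit of $h_0$ as $s\to0$. The discs $D_4$ and $D_5$ still cancel. The discs $D_1$ and $D_2$ now cover the pages $\phi=0$ and $\phi=\pi$ once each, with opposite orientations. So this limit is homologous, within the union of the pages, to the great sphere formed by these two pages. That sphere separates $h_0(x_*)$ from the half $\{\pi<\phi<2\pi\}$.

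Take a closed ball $B_1$ in the interior of the fourth block with $h_0(B_1)\subset\{|y_2|>\frac12\}$. In $\sph^3\setminus\{h_0(x_*)\}$, the limit cycle has winding number $\pm1$ around the points of $h_0(B_1)$. Composition with $Q$ does not change this, by the last assertion of Lemma \ref{l:snow}. Hence, for all small balls $B$ centred at the pole $s=0$, we have $\deg(f_0,B,\cdot)=\pm1$ in a neighbourhood of $f_0(B_1)$, although $B\cap B_1=\emptyset$. So $f_0$ violates (INV). We take $\delta=1/m$ and rescale to the unit ball.
\end{proof}

\end{document}
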